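\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\PC}{\mathsf{PC}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\nrhd}{\mathrel{\not\!\rhd}}
\newcommand{\obj}{\mathfrak{o}}

\title{Self-Comprehension Fails even without Class Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pakhomov and Visser showed that a consistent finitely axiomatized theory $T$ has no one-dimensional interpretation of its predicative extension $\PC(T)$. We prove the same for the much weaker comprehension scheme without class parameters. The proof is an Ehrenfeucht--Fra\"\i ss\'e version of Berry's paradox and uses no arithmetization.

We determine how many object parameters the result needs, and we characterize the recursively enumerable theories that do have self-comprehension. We also show that a finite part of $\PC(T)$ suffices for the original theorem, but that such a part cannot be found effectively.
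\end{abstract}

\maketitle

\section{Introduction}

In this paper we ask how little comprehension it takes to get beyond the reach of a finitely axiomatized theory. Let $\PC(T)$ extend $T$ by a sort of classes and the scheme
\[
\exists X\,\forall y\,(y\in X\leftrightarrow\varphi(y)),
\]
where $\varphi$ does not quantify over classes and does not contain $X$. Pakhomov and Visser \cite{PV} proved that, for consistent finitely axiomatized $T$, there is no one-dimensional interpretation of $\PC(T)$ in $T$. We prove this for the subtheory $\PC^-(T)$ in which $\varphi$ does not mention classes at all. In fact, $T$ has a single model in which every candidate interpretation fails.

The two schemes differ substantially. The argument of \cite{PV} extracts the consistency of $T$ from iterated comprehension and appeals to the Second Incompleteness Theorem. For $\PC^-(T)$ this route is closed. As soon as $T$ proves that there are two objects, it interprets every finite part of $\PC^-(T)$ in some dimension, so no consistency strength is gained. For sequential theories our result is close to known ones. A consistent finitely axiomatized sequential theory is not reflexive \cite{Pud}, and it does not interpret its uniform Tarski biconditionals \cite{VisE}. We make no assumption about coding.

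Our proof uses no G\"odel numbers, no fixed points and no interpretation of arithmetic. Thus it also supplies the direct proof asked for in Question~1 of \cite{PV}. (We follow the numbering of the arXiv version.)

Three further results mark the boundaries of the theorem.

The first replaces finite axiomatizability by an exact condition. A recursively enumerable (r.e.) theory $T$ without one-element models one-dimensionally interprets $\PC^-(T)$ iff it one-dimensionally interprets every r.e.\ theory that it interprets locally.

The second concerns the object parameters of $\varphi$. The theorem becomes false under any bound on their number. If the interpretation itself has no parameters, then two object parameters suffice and one does not.

The third answers Question~5 of \cite{PV}. For consistent finitely axiomatized $T$, some finite subtheory of $\PC(T)$ has no one-dimensional interpretation in $T$. Pakhomov and Visser hoped for a uniform construction of this subtheory. We show that every such construction computes the halting problem.

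\subsection*{Provenance of the Ideas}
The coding of tuples by iterated self-interpretation comes from \cite{PV}. Berry's paradox has been used to prove incompleteness in \cite{Boo,Kik}, and descent through inner models in \cite{Jech}; those arguments code syntax. Our passage to a single model is in the spirit of Kraj\'\i\v{c}ek's construction \cite{Kra,VisK}. Section~\ref{sec:re} uses the Kleene--Craig--Vaught method \cite{CV} and extends theorems of Orey \cite{Orey} and Visser \cite{VisR}. The examples in Section~\ref{sec:par} use a parity twist as in \cite{CFI} and a classical free construction of multiply transitive groups.

\section{Preliminaries}

Theories have equality and a finite relational signature. Functions and constants stand for their graphs. Many-sorted theories are read as one-sorted ones with disjoint non-empty sorts.

Translations may be multi-dimensional, may have parameters, and may translate equality by a congruence. We write $\tau(M,\bar c)$ for the structure, if any, that $\tau$ defines in $M$ with parameters $\bar c$. The formula $\sigma^\tau(\bar c)$ says that this structure exists and satisfies $\sigma$. We say that $M$ \emph{defines} $\tau(M,\bar c)$, and that it \emph{$1$-defines} it if $\tau$ is one-dimensional. An interpretation consists of a translation and a provably non-empty definable domain of parameters. We write $T\rhd U$ if $T$ interprets $U$, and $T\rhd_n U$ if it does so in dimension $n$. We say that $T$ \emph{locally interprets} $U$ if it interprets each finite subtheory of $U$.

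We use the following standard facts without comment.
\begin{enumerate}
\item Translations can be composed, and finitely many can be merged by a definable case distinction. Both operations preserve one-dimensionality.
\item Hence, by compactness, for a sentence $\sigma$ we have $T\rhd\sigma$ iff every model of $T$ defines a model of $\sigma$. The same holds in dimension one.
\item A structure with at least two elements defines all finite structures. The structures it defines are closed under finite products and disjoint unions.
\item A structure defined in an $\omega$-saturated structure is $\omega$-saturated.
\end{enumerate}

The theory $\PC(T)$ has a sort $\obj$ of objects, which satisfies $T$, and a sort of extensional classes, which satisfies the scheme of the introduction. In $\PC^-(T)$ the scheme is restricted to
\[
\forall z_1,\dots,z_k\,\exists X\,\forall y\,(y\in X\leftrightarrow\varphi(y,z_1,\dots,z_k)),
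\]
where $\varphi$ is a formula of the language of $T$, relativized to $\obj$, and $k$ is arbitrary. Fixing $k$ gives the theory $\PC^{[k]}(T)$. So
\[
\PC^{[0]}(T)\subseteq\PC^{[1]}(T)\subseteq\dots\subseteq\PC^-(T)\subseteq\PC(T).
\]

Suppose $M$ $1$-defines $N$. A \emph{family} of $k$-ary relations on $N$ is the collection of sections $E_c$, for $c\in M$, of a relation $E\subseteq M\times N^k$ that is definable in $M$ with parameters. We say that $M$ \emph{comprehends} $N$ if some family contains every subset of $N$ that is definable in $N$ with parameters. If $M$ $1$-defines a model of $\PC^-(T)$, then $M$ comprehends its object part.

Here is our main result.

\begin{theorem}\label{main}
Every consistent finitely axiomatized theory $T$ has a model that comprehends no model of $T$. In particular, $T\nrhd_1\PC^-(T)$.
\end{theorem}

\section{Comprehension and Universal Translations}

In this section, $K$ ranges over one-dimensional translations accompanied by a formula that is meant to define a family of subsets of the translated structure.

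\begin{lemma}\label{tuples}
Let $\mathcal K$ be a class of structures. Suppose that in each member of $\mathcal K$, for suitable parameters, $K$ defines a member of $\mathcal K$ and a family containing all its subsets $\{a,b\}$. Then, for every $k$, there are a one-dimensional translation $J_k$ and a formula that define in each $M\in\mathcal K$, for suitable parameters, some $N\in\mathcal K$ and a map from a subset of $M$ onto $N^k$.

If $K$ has no parameters, neither does $J_k$. If $K$ comes with a definable domain of suitable parameters, so does $J_k$.
\end{lemma}

\begin{proof}
Apply $K$ twice, passing from $M$ to $M'$ and then to $M''$. Let $c\in M$ stand for $(a,b)\in (M'')^2$ if $c$ indexes a set $\{u,v\}\subseteq M'$ such that $u$ indexes $\{a\}$ and $v$ indexes $\{a,b\}$. This is a well-defined partial map onto $(M'')^2$. Repeating the construction $j$ times gives $2^j$-tuples. Take $2^j\geq k$ and project.
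\end{proof}

We consider two conditions on a theory $S$.
\begin{itemize}
\item[(C)] Some $K$ defines in every $\omega$-saturated model of $S$, for suitable parameters, a model $N$ of $S$ and a family containing all subsets definable in $N$ with parameters.
\item[(C$_2$)] Some $K$ without parameters defines in every model of $S$ a model $N$ of $S$ and a family containing all subsets definable in $N$ from two parameters.
\end{itemize}
Either condition implies that models of $S$ have at least two elements, since $\emptyset$ and $N$ need different indices.

A one-dimensional translation $\Phi$ of a signature $\Sigma$ is \emph{universal} over $S$ if we have $S\vdash\exists\bar c\,\sigma^\Phi(\bar c)$ for every $\Sigma$-sentence $\sigma$ with $S\rhd\sigma$.

\begin{lemma}\label{universal}
If $S$ satisfies \textup{(C)} or \textup{(C$_2$)}, then every finite signature $\Sigma$ has a universal translation over $S$.
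\end{lemma}

\begin{proof}
Lemma~\ref{tuples} applies to the class of $\omega$-saturated models of $S$. Let $M$ be such a model, and let $k$ exceed all arities in $\Sigma$, including that of equality. Apply $K$ in $M$ to get $M_1$ and a family $\mathcal X$. Apply $J_k$ in $M_1$ to get $M_2$. The images of the members of $\mathcal X$ under the map onto $M_2^k$ form a family $\mathcal R$, defined in $M$, of $k$-ary relations on $M_2$.

A relation definable in $M_2$ pulls back to a definable subset of $M_1$. So, under (C), the family $\mathcal R$ contains all $k$-ary relations definable in $M_2$ with parameters. Under (C$_2$), it contains those definable without parameters.

The parameters of $\Phi$ are those of $K$ and $J_k$, an element $z$ of $M_2$, and indices of members of $\mathcal R$: one for the domain, one for equality, and one for each symbol of $\Sigma$. If $R$ is assigned to an item of arity $i$, we translate that item by $R(x_1,\dots,x_i,z,\dots,z)$. Under (C), every $\Sigma$-structure that $M_2$ $1$-defines is then isomorphic to some $\Phi(M,\bar c)$. Under (C$_2$), this holds for those that $M_2$ $1$-defines from one parameter.

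Now suppose that $S\rhd\sigma$, where the dimension and the number of parameters are at most $n$. Apply $J_n$ in $M_2$ to get $M_3\models S$. Then $M_3$ defines a model of $\sigma$. Since $n$-tuples from $M_3$ are coded by elements of $M_2$, the structure $M_2$ $1$-defines this model from the parameters of $J_n$ and one further parameter. Hence $M\models\exists\bar c\,\sigma^\Phi(\bar c)$. Every model of $S$ has an $\omega$-saturated elementary extension, so $S$ proves this sentence.
\end{proof}

\section{Berry meets Ehrenfeucht and Fra\"\i ss\'e}

Let $T$ be finitely axiomatized. An extension $S$ of $T$ in the same signature is \emph{$T$-closed} if every model of $T$ that is $1$-defined in a model of $S$ satisfies $S$. For example, $T$ is $T$-closed.

A long finite order contains two elements that no formula of quantifier rank $r$ distinguishes. A back-and-forth system certifies this, and the certificate can be checked in rank $O(\log r)$. With a universal translation we could quantify over certificates, and so define the least element that is certified to be undefinable.

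\begin{lemma}\label{berry}
Let $S$ be a consistent $T$-closed theory whose models have at least two elements. Then some finite signature has no universal translation over $S$.
\end{lemma}

\begin{proof}
The signature $\Sigma$ has five sorts:
\begin{itemize}
\item \emph{objects}, with the signature of $T$;
\item \emph{labels}, with an order and two constants $\mathsf i,\mathsf j$;
\item \emph{markings}, with a relation $\mathsf{Mk}(h,x,y)$ between a marking $h$, an object $x$ and a label $y$;
\item \emph{rounds}, with an order;
\item \emph{positions}, with a function $\mathsf{lev}$ to the rounds and a relation $\mathsf G(g,x,y)$ between a position $g$ and elements $x,y$ of the first three sorts.
\end{itemize}
The \emph{base} of a $\Sigma$-structure is its restriction to the first three sorts, with the constants $\mathsf i,\mathsf j$ forgotten.

Suppose that $\Phi$ is a universal translation of $\Sigma$ over $S$. A $\Sigma$-structure with object part $N$ is an \emph{$r$-certificate} if the following conditions hold.
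\begin{enumerate}
\item $N\models T$, both orders are linear, and $\mathsf i\neq\mathsf j$.
\item Whenever $\Phi(N,\bar c)$ exists and its labels are linearly ordered, some $h$ \emph{marks} $\bar c$. This means that, for all $x$ and $y$, we have $\mathsf{Mk}(h,x,y)$ iff $x$ represents the least label of $\Phi(N,\bar c)$ that has no representative in
\[
\{x'\mid\exists y'<y\;\mathsf{Mk}(h,x',y')\}.
\]
\item Each position $g$, read as the relation $\mathsf G(g,\cdot,\cdot)$, is a partial isomorphism from the base to itself that sends $\mathsf i$ to $\mathsf j$. The function $\mathsf{lev}$ is onto. If $t<\mathsf{lev}(g)$ and $x$ is in the base, then $g$ has an extension of level $t$ with $x$ in its domain, and one with $x$ in its range.
\item There are more than $r$ rounds.
\end{enumerate}
The \emph{value} of a certificate is the number, possibly infinite, of labels below $\mathsf i$. By (3) and (4), the elements $\mathsf i$ and $\mathsf j$ satisfy the same formulas of rank at most $r$ in the base. Further, suppose that $h$ marks $\bar c$ and that $y$ has exactly $n$ predecessors, with $n$ finite. By induction on $n$, we have $\mathsf{Mk}(h,x,y)$ iff $x$ represents a label of $\Phi(N,\bar c)$ with exactly $n$ predecessors.

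\smallskip
\emph{Choice of $r$.} Conditions (1)--(3) form one sentence, independent of $r$. Condition (4) can be expressed in rank $O(\log r)$ by repeatedly halving intervals. Consider the following formula $\mu_r(y)$ in the signature of the base:
\begin{quote}
$y$ is the least label for which there are $\bar c,h,x$ such that $\Phi(N,\bar c)$ is an $r$-certificate, $x$ represents its constant $\mathsf i$, $h$ marks $\bar c$, and $\mathsf{Mk}(h,x,y)$.
\end{quote}
It also has rank $O(\log r)$. Fix $r$ so large that the rank of $\mu_r$ is at most $r$.

\smallskip
\emph{Certificates exist.} Let $q$ be the number of rank-$r$ types of single elements in the signature of the base. It is finite. We show that every $N\models S$ defines an $r$-certificate of value at most $q$.

Take $N$ as the object part, $0,\dots,q$ as the labels, and the parameter tuples $\bar c$ as the markings. Define $\mathsf{Mk}(\bar c,\cdot,\cdot)$ by the $q+1$ steps of the recursion in (2), leaving it empty if (2) does not apply to $\bar c$. This gives a base. Choose distinct labels $\mathsf i,\mathsf j$ with the same rank-$r$ type in it. The rounds are $0,\dots,r$. A position of level $t$ is a pair of tuples $\bar a,\bar b$ of length $r-t$ such that $(\mathsf i,\bar a)$ and $(\mathsf j,\bar b)$ have the same rank-$t$ type. This condition is definable, since it involves finitely many formulas up to equivalence. The back-and-forth property of types gives (3).

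\smallskip
\emph{The descent.} Let $n$ be least such that every model of $S$ defines an $r$-certificate of value at most $n$. By universality, every model of $S$ has such a certificate given by $\Phi$.

Take any $M\models S$ and such a certificate $C=\Phi(M,\bar d)$. Suppose that its value is exactly $n$. The object part $N$ of $C$ satisfies $S$, because $S$ is $T$-closed. So there is a least value $n'\leq n$ among the $r$-certificates $\Phi(N,\bar c)$. In the base of $C$, the formula $\mu_r$ holds precisely of the label with $n'$ predecessors. This label is not $\mathsf i$, for otherwise $\mathsf j$ would satisfy $\mu_r$ too. Hence $n'<n$.

Since $M$ defines everything that $N$ defines, $M$ in any case defines an $r$-certificate of value less than $n$. As $S$ is consistent and $M$ was arbitrary, this contradicts the choice of $n$.
\end{proof}

\section{Proof of the Main Theorem}

Lemmas \ref{universal} and \ref{berry}, with $S=T$, already show that $T\nrhd_1\PC^-(T)$. The statement about models needs one more step.

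\begin{lemma}\label{baire}
Let $T$ be consistent and finitely axiomatized. If every model of $T$ comprehends a model of $T$, then some consistent $T$-closed theory satisfies \textup{(C)}.
\end{lemma}

\begin{proof}
The union of a chain of $T$-closed theories is $T$-closed. So there is a maximal theory $S$ among the consistent $T$-closed ones.

We claim that $S\rhd_1 T+\sigma$ for every $\sigma$ consistent with $S$. Otherwise
\[
S+\{\neg\exists\bar c\,(T\wedge\sigma)^\tau(\bar c)\mid\tau\text{ is one-dimensional}\}
\]
is consistent. This theory is $T$-closed, since translations compose. It refutes $\sigma$, by the identity translation. This contradicts maximality.

For each $K$ and each finite set $\Delta$ of formulas $\varphi(y,\bar z)$, consider the sentence saying that, for some parameters, $K$ defines a model of $T$ and a family containing all sets defined by instances of formulas in $\Delta$. Let $X_K$ be the set of completions of $S$ that contain these sentences for all $\Delta$. The countably many closed sets $X_K$ cover the Stone space of $S$. By the Baire category theorem, there are $K$ and a sentence $\sigma$ consistent with $S$ such that $X_K$ contains every completion of $S+\sigma$.

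In an $\omega$-saturated model of $S+\sigma$, one choice of parameters for $K$ works for all $\Delta$. Now apply first the interpretation of $T+\sigma$ given by the claim and then $K$. Both steps produce models of $S$, because $S$ is $T$-closed. So the composition witnesses (C).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that every model of $T$ comprehends a model of $T$. Lemma~\ref{baire} gives a consistent $T$-closed theory $S$ satisfying (C). By Lemma~\ref{universal}, every finite signature has a universal translation over $S$. This contradicts Lemma~\ref{berry}.
\end{proof}

The multi-dimensional theorem of \cite{PV} improves in the same way. Let $\PC^-_{\leq n}(T)$ be the variant of $\PC^-(T)$ with classes of $k$-tuples for all $k\leq n$.

\begin{corollary}
If $T$ is consistent and finitely axiomatized, then $T\nrhd_n\PC^-_{\leq n}(T)$.
\end{corollary}

\begin{proof}
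Let $T^n$ be the finitely axiomatized theory of the Cartesian powers $M^n$ of models of $T$, with $M$ placed on the diagonal and with the projections. Suppose that $T\rhd_n\PC^-_{\leq n}(T)$. Then each $M^n$ $1$-defines a model of $\PC^-_{\leq n}(T)$, say with object part $N$. The singleton $n$-ary classes form a copy of $N^n$, and the $n$-ary classes give a family containing all its definable subsets. This contradicts Theorem~\ref{main} for $T^n$.
\end{proof}

\section{The Recursively Enumerable Case}\label{sec:re}

A theory that interprets every r.e.\ theory that it locally interprets is called a \emph{globalizer} \cite{KV}. Examples are $\PA$ \cite{Orey} and Robinson's $\mathsf R$ \cite{VisR}. The sequential globalizers are known to be the reflexive sequential theories; see \cite[Section~2]{VisE}. We call $T$ a \emph{one-dimensional globalizer} if $T\rhd_1U$ for every r.e.\ $U$ that $T$ locally interprets, in any dimensions.

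\begin{theorem}\label{global}
Let $T$ be an r.e.\ theory without one-element models. Then $T\rhd_1\PC^-(T)$ iff $T$ is a one-dimensional globalizer.
\end{theorem}

We use a variant of the construction in \cite{CV}. An element of a linear order is \emph{standard} if it has finitely many predecessors. We identify it with their number.

\begin{lemma}\label{kleene}
For every r.e.\ theory $U$ there is a sentence $B$ with the following properties. Its sorts include objects, carrying the signature of $U$, and linearly ordered labels, carrying ternary relations for sum and product.
\begin{enumerate}
\item In a model of $B$, for standard $x,y$, the relation $x+y=z$ holds iff $z$ is standard and is the sum of $x$ and $y$. The same goes for products.
\item If a model of $B$ has infinitely many labels, its object part satisfies $U$.
\item If $T$ has no one-element models and locally interprets $U$, then for each $n$ it interprets $B+{}$``there are exactly $n+1$ labels''.
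\end{enumerate}
\end{lemma}

\begin{proof}
The sentence $B$ says that there is a least label, that every non-maximal label has a successor, and that sum and product obey their recursion equations as partial operations. This gives (1).

There is a further sort of assignments. These are total functions from labels to objects, and they are closed under changing one value. For a relation $\mathsf{Sat}(x,s)$ between labels and assignments, $B$ contains Tarski's clauses in conditional form. An example is: if $x$ codes the negation of the formula coded by $y$, then $\mathsf{Sat}(x,s)\leftrightarrow\neg\mathsf{Sat}(y,s)$. Finally, $B$ says that if $x$ codes an axiom of $U$, then $\mathsf{Sat}(x,s)$. All antecedents are written as relational $\Sigma_1$-formulas about labels.

If there are infinitely many labels, they begin with a copy of $\omega$, so all true antecedents hold. Then (2) follows by external induction on formulas. On the labels $0,\dots,n$, only true antecedents hold. For (3), take a model of the axioms of $U$ with codes at most $n$. Use $(n+1)$-tuples as assignments, and let $\mathsf{Sat}$ be actual satisfaction for the formulas with codes at most $n$. Here we assume that the code of a formula bounds the indices of its variables.
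\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
The theory $\PC^-(T)$ is r.e., and $T$ locally interprets it. Indeed, for finitely many formulas $\varphi_i(y,\bar z)$, take as classes the pairs $(i,\bar z)$ modulo coextensionality. This proves the direction from right to left.

Conversely, suppose that $T\rhd_1\PC^-(T)$ and that $T$ locally interprets the r.e.\ theory $U$. We may assume that $T$, and hence $U$, is consistent. By Lemma~\ref{tuples}, it suffices to interpret $U$ in some dimension.

Carry out the construction of Lemma~\ref{universal} for the signature of $B$. Since $K$ is now an interpretation, it works in every $M\models T$ and for all parameters in the domains of $K$ and $J_k$. Fix such parameters, and let $\bar c$ range over the values of the remaining ones for which $\Phi$ gives a model of $B$. Write $L_{\bar c}$ for the labels of that model. By Lemma~\ref{kleene}(3), every positive finite size occurs among the $L_{\bar c}$. Projecting $\mathcal R$ to two coordinates gives a family that contains all finite binary relations on $M_2$. Call a partial map between two label sets \emph{available} if it is induced by a member of this family. All finite maps are available.

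A \emph{number} is a pair $u=(\bar c,x)$ with $x\in L_{\bar c}$. Its \emph{size} $|u|$ is the cardinality of the set of predecessors of $x$. Put $u\approx v$ if there is an available bijection between their sets of predecessors. Put $u+v=w$ if $u,v,w$ are $\approx$-related to labels $x,y,z$ of a single $L_{\bar c}$ in which $x+y=z$. Define product and order in the same way. Zero and one are the numbers of size $0$ and $1$. If $u,v$ have finite size and $w$ is arbitrary, then
\begin{align*}
w\approx u&\iff|w|=|u|, & u+v=w&\iff|w|=|u|+|v|,\\
w<u&\iff|w|<|u|, & u\cdot v=w&\iff|w|=|u|\cdot|v|.
\end{align*}

The interpretation existence lemma says that $\mathsf I\Sigma_1+\Con(U)\rhd U$; see \cite{Fef,VisI}. Since $\mathsf I\Sigma_1$ is finitely axiomatizable, finitely many axioms of $\PA$ and the true sentence $\Con(U)$ form a theory $Z$ that interprets $U$. Write $Z$ relationally, including the axioms of equality, totality and functionality. Read it in our numbers, with $\approx$ as equality.

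Each axiom is then the universal closure of a formula that holds of all numbers of finite size. For the basic axioms this follows from the displayed equivalences. The same goes for $\Con(U)$, once it is written with a matrix whose quantifiers are bounded by variables. For an induction axiom, use the following formula in $u$: for all parameters, if $\varphi$ holds of every zero and passes from each number to all its successors, then $\varphi(u)$. Taking the conjunction, we get a formula $\psi(u_1,\dots,u_l)$ that holds of all numbers of finite size and whose universal closure is $Z$.

Put $\bar c\preceq\bar d$ if $\bar c=\bar d$ or there is an available injection of $L_{\bar c}$ into $L_{\bar d}$. We use the first of the following cases that applies.
\begin{enumerate}
\item[(i)] $\forall\bar u\,\psi(\bar u)$ holds. Then the numbers form a model of $Z$, which defines a model of $U$.
\item[(ii)] Some $\bar c$ is $\preceq$-incomparable with some $\bar d$. For each such $\bar c$ the set $L_{\bar c}$ is infinite, so the corresponding object part satisfies $U$. We take these $\bar c$ as parameters.
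\item[(iii)] Any two tuples are comparable, and $\psi$ fails somewhere. Any $l$ tuples can be arranged in a chain $\bar c_1\preceq\dots\preceq\bar c_l$, because finite tournaments have Hamiltonian paths. Consider the chains such that $\psi$ fails for some numbers drawn from $L_{\bar c_1},\dots,L_{\bar c_l}$. Their last members form a non-empty definable set. For each of these, $L_{\bar c_l}$ is infinite, since otherwise all label sets in the chain would be finite. We take these last members as parameters.
\end{enumerate}
The cases are distinguished by fixed formulas, and each uses a fixed translation. Hence $T\rhd U$.
\end{proof}

For the original scheme we immediately obtain the following.

\begin{corollary}
An r.e.\ theory $T$ one-dimensionally interprets $\PC(T)$ iff it is a one-dimensional globalizer that locally interprets $\PC(T)$.
\end{corollary}

\section{Counting Parameters}\label{sec:par}

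We now determine how far the object parameters can be reduced.

\begin{theorem}\label{parameters}
Let $k$ be a natural number.
\begin{enumerate}
\item There is a consistent finitely axiomatized $T$ with $T\rhd_1\PC^{[k]}(T)$.
\item There is such a $T$ for which the interpretation has no parameters iff $k\leq 1$.
\end{enumerate}
\end{theorem}

The examples rest on a lemma about iterated consistency.

\begin{lemma}\label{descent}
There are a finite fragment $A$ of $\PA$ extending $\mathsf I\Sigma_1$ and a formula $\gamma(x)$, true of all natural numbers, with the following property. In every model $(V,b)$ of $A+\gamma(b)+b>0$, fixed formulas define a model $(V',\mathcal X)$ of $\ACA$ and an isomorphism of $V$ onto an initial segment of $V'$. If we identify $V$ with this segment, then $V'\models A+\gamma(b-1)$.
\end{lemma}

\begin{proof}
By the fixed point lemma, choose $\gamma$ so that $\PA$ proves $\gamma(0)$ and
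\[
\gamma(x+1)\leftrightarrow\Con(\ACA+\gamma(\dot x)).
\]
Since $\ACA$ is sound, $\gamma(n)$ is true for all $n$, by induction. We use the arithmetized completeness theorem \cite{HP}. It says, provably in $\PA$ and uniformly in $x$, that if this consistency statement holds, then the Henkin construction gives a model of the theory with a satisfaction relation. Evaluation of numerals is provably an isomorphism onto an initial segment of that model. Since $\ACA$ is finitely axiomatizable, we need only finitely many theorems of $\PA$. Let $A$ prove them. Finally, $V'\models A$ because $\ACA$ extends $\PA$.
\end{proof}

We call the members of $\mathcal X$ \emph{internal}. They are indexed by elements of $V$. A \emph{cut} is a non-empty initial segment closed under successor. Let $W$ be the sentence about $(V,b,I)$ saying that $V\models A+\gamma(b)$ and that $I$ is a cut with $b\notin I$. It holds in a nonstandard model of true arithmetic, with $I=\omega$ and $b$ nonstandard. If $(V,b,I)\models W$, then $(V',b-1,I)\models W$.

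\begin{proof}[Proof of Theorem~\ref{parameters}(1)]
We first construct a $(k+1)$-transitive group of permutations of $\omega$ in which only the identity fixes $k+2$ points. Start with $k+2$ points, and perform steps of two kinds so that every task is eventually treated. In a step of the first kind, take two $(k+1)$-tuples of distinct points and introduce a new generator, consisting of $k+1$ arrows, that maps one to the other. In a step of the second kind, take a generator $g$ and a point at which $g$ or $g^{-1}$ is undefined, and let the value be a new point. In the limit the generators are permutations, and they generate a $(k+1)$-transitive group.

Suppose that a non-empty reduced word fixes $k+2$ points. After conjugation, it is cyclically reduced. Consider the last step that created an arrow used by the $k+2$ closed paths that the word traces. If this step is of the second kind, its new point meets only one used arrow. Then a path backtracks, which is impossible. If it is of the first kind, then at an occurrence of its generator the paths use $k+2$ distinct arrows, while only $k+1$ existed. So there is no such word. The construction is primitive recursive, and the argument goes through in $\PA$.

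Give each symbol of $W$ an additional $k+2$ argument places. Let $T$ say that, for some $\bar c$, the relations obtained by putting $\bar c$ in these places satisfy $W$. Clearly $T$ is consistent.

In a model of $T$, take such a $\bar c$ as parameters. This gives $(V,b,I)$ and then $(V',b-1,I)$. Let $G$ be the above group as constructed in $V'$, and let $\bar d=(0,\dots,k+1)$. Define a structure $N$ on $V'$ by interpreting each symbol $R$ as
\[
\{(g\bar d,g\bar x)\mid g\in G\text{ and }(V',b-1,I)\models R(\bar x)\}.
\]
The stabilizer of $\bar d$ is trivial, so the relations at $\bar d$ are the original ones, and $N\models T$. The group $G$ acts by automorphisms. Hence a set definable in $N$ from $k$ parameters is a subset of these parameters or the complement of one. Such sets are coded by tuples of fixed length. Since $V$ has a pairing function, we obtain a one-dimensional interpretation of $\PC^{[k]}(T)$.
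\end{proof}

\begin{proof}[Proof of Theorem~\ref{parameters}(2)]
For $k\geq2$, such an interpretation would give (C$_2$) for $T$, contradicting Lemmas \ref{universal} and \ref{berry}. It remains to treat $k=1$.

\smallskip
\emph{The theory.} The theory $T$ has a sort $V$ with a constant $b>0$, satisfying $A+\gamma(b)$. Its second sort is a product $P\times V$, where $P$ is identified with $P\times\{0\}$. Let $\mathbb Z_b$ denote $\{0,\dots,b-1\}$ with addition modulo $b$, computed in $V$. There is a two-to-one surjection
\[
\pi\colon P\to\mathbb Z_b^2\times\{1,2,3\}.
\]
We write $p^*$ for the other point in the fibre of $p$. For $v\in\mathbb Z_b^2$, consider the triples $(p_1,p_2,p_3)$ with $\pi(p_i)=(v,i)$. Identify two of them if they differ in an even number of places. This gives a two-element set $L_v$. Let $L=\bigcup_vL_v$.

Finally, two $6$-ary relations on $P$ define permutations $\alpha,\beta$ of $L$. They map $L_v$ onto $L_{v+(1,0)}$ and $L_{v+(0,1)}$, respectively, and they satisfy
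\begin{equation}\label{twist}
\alpha\beta(l)\neq\beta\alpha(l)\iff l\in L_{(0,0)}.
\end{equation}
So their commutator is a transposition. This is impossible on a finite set. Hence $b$ is nonstandard in every model of $T$.

Conversely, every $(V,b)\models A+\gamma(b)$ with $b$ nonstandard extends to a model of $T$. Identify $L$ with $\mathbb Z_b^2\times\{0,1\}$. Let $\beta$ preserve the last coordinate, and let $\alpha$ change it exactly over the points $(0,y)$ with $y$ standard and positive. In particular, $T$ is consistent.

This extension is unique up to isomorphism over $V$. Indeed, the standard group $\mathbb Z^2$ acts freely on $\mathbb Z_b^2$. Pick a point $v$ in each orbit and an element $l\in L_v$. For $x,y\in\mathbb Z$, select $\beta^y\alpha^x(l)$ in the fibre over $v+(x,y)$. Then $\beta$ preserves the selection, and $\alpha$ preserves it when $y=0$. By induction on $|y|$, condition \eqref{twist} determines where else $\alpha$ preserves it. So $(L,\alpha,\beta)$ is unique. Moreover, any bijection between two versions of $L_v$ is induced by bijections of the three fibres of $\pi$.

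We obtain two facts about every model of $T$.
\begin{enumerate}
\item[(a)] A relation on $V$ that is definable without parameters is definable in $(V,b)$. For suppose that two tuples, in some elementary extension, have the same type in $(V,b)$. In a further extension they are conjugate under an automorphism of $(V,b)$. By uniqueness, this automorphism extends to the whole model. So the type in $(V,b)$ determines the full type, and compactness gives the claim.
\item[(b)] If $\pi(p)\neq\pi(q)$, some automorphism over $V$ fixes $p$ and exchanges $q$ with $q^*$. To get it, swap the points in the fibre of $q$, and also in one more fibre over the same $v$ that does not contain $p$. This acts trivially on $L$.
\end{enumerate}

\smallskip
\emph{The interpretation.} Work in a model of $T$. Let $P'$ be the part of $P$ over $\{0,\dots,b-2\}^2\times\{1,2,3\}$. Let $\alpha'$ be $\alpha^2$ on column $b-2$ and $\alpha$ elsewhere. Let $\beta'$ be $\beta^2$ on row $b-2$ and $\beta$ elsewhere. Each unit square of the smaller torus is made of one, two or four unit squares of the larger one. Going around it exchanges the elements of a fibre iff it contains the square at $(0,0)$. So \eqref{twist} holds again. Together with $(V',b-1)$ from Lemma~\ref{descent} and the sort $P'\times V'$, this gives a model $N$ of $T$.

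Suppose that $X\subseteq N$ is definable from one parameter. Then it is definable from some $p\in P'$ and $a\in V'$. By (b), it is determined by $p$ and the four sets
\begin{gather*}
X\cap V',\qquad\{(\pi(q),y)\mid(q,y)\in X,\ \pi(q)\neq\pi(p)\},\\
\{y\mid(p,y)\in X\},\qquad\{y\mid(p^*,y)\in X\}.
\end{gather*}
Some automorphism over $V'$ exchanges $p$ and $p^*$. So we get the same four sets if we use $p^*$ for $p$ throughout, including in the definition of $X$. Hence they are definable from $\pi(p)$ and $a$. By (a), they are definable in $V'$ and therefore internal.

As classes we take the pairs $(p,n)\in P'\times V$, where $n$ codes the indices of four internal sets, modulo coextensionality. Using pairing and tags in $V$, we place $V'$, $P'\times V'$ and the classes on disjoint parts of $V$ and $P\times V$. This is a one-dimensional interpretation of $\PC^{[1]}(T)$ without parameters.
\end{proof}

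\section{Finite Subtheories}

Finite parts of $\PC^-(T)$ cannot suffice for Theorem~\ref{main}: if $T$ has pairing and no one-element model, it interprets each of them in dimension one. With class parameters the situation is different.

\begin{theorem}\label{finite}
\leavevmode
\begin{enumerate}
\item For every consistent finitely axiomatized $T$ there is a finite subtheory $F$ of $\PC(T)$ with $T\nrhd_1F$.
\item Every function that assigns such an $F$ to each consistent finite set of axioms $T$ computes the halting problem.
\end{enumerate}
\end{theorem}

Part (2) is exact. Interpretability between finite theories is $\Sigma_1$, so an oracle for the halting problem finds $F$ by search.

\begin{proof}[Proof of Theorem~\ref{finite}(1)]
Let $F_0\subseteq\PC(T)$ consist of $T$ on the objects, the existence of an empty class, and closure under $X\cup\{y\}$. If $T\nrhd_1F_0$, we are done. Suppose that $T\rhd_1F_0$. Then $T$ has no finite model, since a smallest one would define a smaller one. Also, Lemma~\ref{tuples} applies to the models of $T$. Apply the interpretation once, and then $J_2$. In every $M\models T$, this defines an infinite $N\models T$ and a family $(R_a)_{a\in M}$ containing all finite binary relations on $N$.

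Use elements of $N$ as variables. Say that a class $X\subseteq M$ \emph{represents} a formula $\varphi$ if
\[
a\in X\iff N\models\varphi[R_a]
\]
whenever $R_a$ is a finite function whose domain contains the free variables of $\varphi$. Atomic formulas are represented using one instance of comprehension for each relation symbol and one for equality, with the variables as parameters. Complement and intersection take care of the connectives. Write $R[v\mapsto y]$ for the result of replacing all pairs in $R$ with first coordinate $v$ by the single pair $(v,y)$. If $X$ represents $\varphi$, then $\exists v\,\varphi$ is represented by
\[
\{a\mid\exists a'\in X\;\exists y\in N\;\;R_{a'}=R_a[v\mapsto y]\}.
\]
Finally, the subset of $N$ that $\varphi(v)$ defines with the parameters given by $R_a$ is
\[
\{y\mid\exists a'\in X\;\;R_{a'}=R_a[v\mapsto y]\}.
\]

Let $F$ consist of $F_0$ and these finitely many instances of comprehension. By external induction on formulas, every model of $F$ comprehends a model of $T$. So $T\rhd_1F$ would contradict Theorem~\ref{main}.
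\end{proof}

For part (2) we hide a cut from all short formulas. A \emph{bundle} consists of a model $V$ of $A$ with a constant $b$, a sort $P$, a map $\pi\colon P\to V$, and a partial injection $s$ on $P$ with $\pi(s(p))=\pi(p)+1$. A \emph{source} is a point outside the range of $s$. A \emph{sink} is a point outside its domain.

Suppose that a bundle is expanded by finitely many unary predicates. The \emph{$r$-pattern} of $p\in P$ records, for $|i|\leq r$, whether $s^i(p)$ exists and which of the predicates it satisfies. Let $V_r$ be the expansion of $(V,b)$ by the restrictions of the unary predicates and by the predicates ``at least $j$ points over $x$ have $r$-pattern $t$'', for all $t$ and all $j\leq r$.

\begin{lemma}\label{qe}
From a formula $\varphi$ with sorted variables one can compute an $r$ such that, in all expanded bundles, $\varphi$ is equivalent to a Boolean combination of
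\begin{enumerate}
\item formulas of $V_r$, applied to $V$-variables and terms $\pi(p)$;
\item statements that $p$ has a given $r$-pattern;
\item equations $s^i(p)=q$ with $|i|\leq r$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\varphi$. Increasing $r$ loses no expressive power, and only a quantifier $\exists q$ over $P$ needs attention. We may assume that its matrix is a conjunction that fixes the pattern $t$ of $q$. An equation $s^i(q)=q$ holds iff $i=0$. All other equations involving $q$ can be written as $s^i(p)=q$.

If such an equation occurs positively, assert that $s^i(p)$ exists and substitute it for $q$. Otherwise, the formula asks for an $x$ that satisfies a formula of $V_r$, and for a point of pattern $t$ over $x$ that avoids a finite list of terms $s^i(p)$. Split into cases according to which of these terms exist, which have pattern $t$, and which coincide. In each case, the number of excluded points of pattern $t$ over $x$ is determined by the equations $x=\pi(p)+i$. We compare this number with the counting predicates. Both procedures increase $r$ by a computable amount.
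\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}(2)]
Let $T_e$ be the theory of bundles that satisfy $\gamma(b)$ and the following sentence:
\begin{quote}
if the $e$-th Turing machine halts after exactly $m\geq1$ steps, then $b\geq m$, all sources lie over numbers below $m$, no two sources lie over the same number, and there is a sink over each of $b,\dots,b+m$.
\end{quote}
If the machine does not halt, then $T_e$ has a model with $V$ standard. Suppose that it halts after $m$ steps. For $(V,b,I)\models W$, put
\[
P(V,b,I)=\{(x,i)\mid i<m,\ i\leq x\leq b+i\}\cup\{(x,m)\mid x\notin I,\ x\leq b+m\}.
\]
Let $\pi(x,i)=x$, and let $s(x,i)=(x+1,i)$ where possible. This gives a model of $T_e$, because the complement of $I$ has no least element. So every $T_e$ is consistent.

Still supposing that the machine halts after $m$ steps, we claim that $T_e$ one-dimensionally interprets $\PC(T_e)$ with comprehension restricted to those $\varphi$ for which Lemma~\ref{qe} gives $r\leq m$, for every assignment of sorts to the free variables.

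The claim implies the theorem. Given the subtheory $F$ assigned to $T_e$, find finitely many axioms of $\PC(T_e)$ that prove it, and compute the largest $r$ that they require. By the claim, the machine halts in fewer than $r$ steps or not at all.

\smallskip
\emph{The cut.} Work in a model of $T_e$. Let $I$ be the set of $x$ such that each $y\leq x$ has at most $m$ points over it. A point over a standard number can be traced back to one of at most $m$ sources. For nonstandard $x$, the map $s^{-1}$ injects the fibre over $x+1$ into the fibre over $x$. So $I$ is a cut. The $m+1$ sinks over $b,\dots,b+m$ can be traced back to distinct points over $b$. So $b\notin I$, and $(V,b,I)\models W$. Put $b'=b-1$ and $P'=P(V',b',I)$. Then $(V',b')$ and $P'$ form a model $N$ of $T_e$.

\smallskip
\emph{The classes.} Call an internal set $D\subseteq V'$ \emph{tame} if $D\cap I$ is internal. The tame sets include the finite sets and are closed under finite unions and shifts by $\pm1$. The part of $P'$ over a tame set is internal. A set $X\subseteq N$ is a class if $X\cap V'$ is internal and there are a tame $D$ and an internal $Y$ such that
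\begin{itemize}
\item the part of $X\cap P'$ over $D$ is internal;
\item for $p\in P'$ with $\pi(p)\notin D$, we have $p\in X$ iff $\pi(p)\in Y$.
\end{itemize}
Each class is given by four internal sets, and tameness is definable. So $N$ and its classes, taken modulo coextensionality, are defined one-dimensionally on $V$.

\smallskip
\emph{Comprehension.} Take $\varphi$ with $r\leq m$, and fix its class and object parameters. Let $D_0$ be the union of the sets $D$ of the class parameters, the $\pi$-values of the parameters from $P'$, and the intervals $[0,m]$ and $[b',b'+m]$. Let $D_1$ and $D_2$ consist of the numbers within distance $r$ and $2r$ of $D_0$, respectively. All three sets are tame.

The part of $P'$ over $D_2$ is internal, and so are the restrictions of the class parameters to it. Hence the points over $D_1$ with a given $r$-pattern form an internal set. Now let $x\notin D_1$. If $x>b'$, there are no points over $x$. Otherwise there are at least $m\geq r$ of them. They all have the same $r$-pattern, which is determined by the sets $Y$ near $x$.

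It follows that all predicates of $V'_r$ are internal. By arithmetical comprehension, so are all sets definable in $V'_r$. Equations $s^i(p)=q$ with $|i|\leq r$, where $p$ is a parameter, can hold only for $q$ over $D_1$. By Lemma~\ref{qe}, the set defined by $\varphi$ is therefore internal on $V'$ and over $D_1$, and elsewhere it is the union of the fibres over an internal set. So it is a class, which proves the claim.
\end{proof}

\section{Questions and Perspectives}

Theorems \ref{main} and \ref{global} concern ordinary one-dimensional interpretations. We have not addressed Questions 2--4 of \cite{PV}, on unrestricted dimension, schemes and forcing. For forcing-interpretations, our method breaks down at Lemma~\ref{tuples}: a name determines a pair only together with a condition.

Our results suggest two further questions.
\begin{enumerate}
\item The interpretation in Theorem~\ref{parameters}(1) has $k+2$ parameters. For $k\geq2$, what is the least number of parameters with which a consistent finitely axiomatized $T$ can one-dimensionally interpret $\PC^{[k]}(T)$?
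\item The theories $T_e$ in Theorem~\ref{finite} contain arithmetic but conceal a cut. On which natural classes of finitely axiomatized theories can the finite subtheory be chosen computably?
\end{enumerate}

\end{document}
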